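# Heteroclinic orbits in Sturm attractors from the maximum principle and Brouwer degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Lappicy's description of the global attractor of axisymmetric quasilinear parabolic equations on the sphere. If two adjacent equilibria cross $k$ times, we obtain their connecting orbit by solving $k+1$ equations for a polynomial of degree $k$ and passing to a limit. The proof uses no Conley index, invariant manifolds, transversality, Sturm permutation, cascading, or dropping lemma for multiple zeros. It also shows, without any hyperbolicity assumption, that two equilibria are connected if and only if they are adjacent.

## 1. Introduction

### Setting

Consider

$$
u_t=a(\theta,u,u_\theta)\,\Delta u+f(\theta,u,u_\theta),\qquad \Delta u=u_{\theta\theta}+\cot\theta\;u_\theta, \tag{1}
$$

on $[0,\pi]$ with Neumann conditions. We identify functions of $\theta$ with axisymmetric functions on $\mathbb S^2$. Function spaces refer to $\mathbb S^2$ unless an interval is indicated.

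As in [L], the coefficients $a,f$ are $C^2$ and satisfy

$$
\begin{gathered}
uf(\theta,u,0)<0\ \text{ for large }|u|,\qquad |f|<f_1(u)+f_2(u)|p|^\gamma,\\
\frac{|a_\theta|}{1+|p|}+|a_u|+(1+|p|)|a_p|\le f_3(|u|),\qquad 0<\epsilon\le a\le\delta.
\end{gathered}
$$

Here $p$ stands for $u_\theta$, the $f_j$ are continuous, and $\gamma<2$. The phase space $X$ is a Hölder space $C^\nu$ with $1<\nu<3$. As usual we take the closure of the smooth functions, so that solutions are continuous at $t=0$.

We start from the same standard parabolic theory as [L]; see [LSU, Lu, BV]. It is the only place where the growth conditions enter.

* **(S1)** Equation (1) generates a continuous semiflow $S_t$ on $X$ with a global attractor $\mathcal A$. This is a compact invariant set that attracts bounded sets, and it is the union of the bounded entire solutions.
* **(S2)** (Schauder regularity.) For some $\beta>0$, solutions are locally $C^{1+\beta/2,\,2+\beta}$ on $(0,\infty)\times\mathbb S^2$, and $\mathcal A$ is bounded in $C^{2+\beta}$. Away from the poles, $u_{t\theta}$ is continuous for $t>0$.

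In particular, convergence in $\mathcal A$ implies convergence in $C^2$.

The *zero number* $z(y)$ of a continuous function $y$ is the supremum of all $n$ such that $y$ takes nonzero values of alternating sign at some points $\theta_0<\dots<\theta_n$. We put $z(0)=-1$. An equilibrium $e$ is *hyperbolic* if $0$ is not an eigenvalue of the linearization of (1) at $e$. Its *Morse index* $i(e)$ is the number of positive eigenvalues.

For distinct equilibria $v,w$, write $v\rightsquigarrow w$ if some entire solution tends to $v$ as $t\to-\infty$ and to $w$ as $t\to+\infty$. Following [L], call $v,w$ *adjacent* if no equilibrium $e$ with $e(0)$ strictly between $v(0)$ and $w(0)$ satisfies

$$z(e-v)=z(e-w).$$

Call them *weakly adjacent* if no such $e$ satisfies

$$z(e-v)=z(e-w)=z(w-v).$$

The second notion is Wolfrum's [W].

### Results

**Theorem A** ([L, Theorem 1.1]). *Suppose that all equilibria of (1) are hyperbolic.*

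1. *The attractor $\mathcal A$ consists of finitely many equilibria and heteroclinic orbits between them.*
2. *$u_-\rightsquigarrow u_+$ if and only if $u_-,u_+$ are adjacent and $i(u_-)>i(u_+)$.*

We deduce part 2 from the following statement, which assumes no hyperbolicity and allows infinitely many equilibria.

**Theorem B.** *For distinct equilibria $v,w$ of (1), the following are equivalent:*

* *(i) $v\rightsquigarrow w$ or $w\rightsquigarrow v$;*
* *(ii) $v,w$ are adjacent;*
* *(iii) $v,w$ are weakly adjacent.*

### Previous work

For $u_t=u_{xx}+f$ on an interval, the connection problem was solved by Brunovský and Fiedler [BF2] for $f(u)$, and by Fiedler and Rocha [FR1] for $f(x,u,u_x)$. The criterion by adjacency is due to Wolfrum [W]; see also the appendix of [FR2]. Lappicy extended it to quasilinear [L1], singular [L] and fully nonlinear [L2] equations. All these results assume hyperbolicity.

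The proofs of the adjacency criterion that I know follow Fiedler, Rocha and Wolfrum. For (1), that route needs:

1. strict dropping of $z$ at multiple zeros [A2], including zeros at the poles [CP];
2. invariant manifolds and their transversality [H, A1];
3. a cascading principle, which reduces the problem to index difference one;
4. a Conley index computation, by deforming the PDE to a model saddle-node bifurcation;
5. Wolfrum's theorem that adjacency is equivalent to the existence of an admissible cascade.

### What is new

We use none of these five ingredients, and no lemma of [L]. The new step is the direct construction in Section 5, which treats all index differences at once and never deforms the equation. Beyond (S1) and (S2) we need only textbook tools: the weak maximum principle, Gronwall's inequality, basic spectral theory and Brouwer degree.

The argument also gives more. I have not found Theorem B in the literature without hyperbolicity. Moreover, we do not need the assumption, made in [L], that solutions of the equilibrium ODE exist on all of $[0,\pi]$ for all initial data.

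Sections 2–4 adapt classical arguments, which are credited there and proved in full. Section 5 has the following antecedents. Its case $k=0$ corresponds to the connecting orbit theorem for monotone systems [DH]. A different degree argument, on unstable manifolds, appears in [BF2]. Solving a normalized problem on a long interval and passing to the limit is familiar from travelling waves [BNS].

**Notation.** Put $h=f/a$, and write $h[u]=h(\theta,u,u_\theta)$, and similarly for other functions. If $u$ is a solution and $e$ is an equilibrium, then $y=u-e$ satisfies

$$
y_t=a[u]\big(\Delta y+h[u]-h[e]\big)=a[u]\Delta y+by_\theta+cy, \tag{2}
$$

with $b,c$ bounded on compact time intervals.

## 2. Sign changes

Call $y\in C^1[0,\pi]$ *nondegenerate* if $y(0)y(\pi)\neq0$ and all its zeros are simple. Then $z$ is finite and constant on a $C^1$ neighbourhood of $y$.

**Lemma 1.** *Let $0\not\equiv y\in C^1[0,\pi]\cap C^2(0,\pi)$ satisfy $|\Delta y|\le C(|y|+|y'|)$. Then $y$ is nondegenerate. In particular, the difference of two distinct equilibria is nondegenerate.*

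*Proof.* Put $N=|y|+|y'|$. If $N$ vanishes at an interior point, Gronwall's inequality gives $y\equiv0$. If $y(0)=0$, the identity

$$
y'(\theta)\sin\theta=\int_0^\theta\Delta y(s)\,\sin s\,ds \tag{3}
$$

gives $N(\theta)\le(C+1)\int_0^\theta N$ for $0<\theta\le\pi/2$. Again $y\equiv0$. The pole $\pi$ is symmetric. ∎

The next lemma is the nodal domain argument of Matano [M1]. The poles cause no difficulty, because they are interior points of the sphere.

**Lemma 2.** *Let $y=u-e$ be as in (2), and let $t_0<t_1$. Then $z(y(t_1))\le z(y(t_0))$. The inequality is strict if $z(y(t_0))<\infty$ and $y(t_0,0)\,y(t_1,0)<0$.*

*Proof.* After multiplying $y$ by $\exp(-Kt)$ with $K$ large, we may assume that $c<0$.

Let $U$ be a component of $\{y\ne0\}$ in the rectangle $[t_0,t_1]\times[0,\pi]$, say with $y>0$ on $U$. Since $y=0$ on $\overline U\setminus U$, the maximum of $y$ over $\overline U$ is attained in $U$. If it were attained at a time $t>t_0$, we would have $y_t\ge0$, $y_\theta=0$ and $\Delta y\le0$ there, even at a pole. This contradicts (2). So every component reaches the side $t=t_0$.

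Suppose that $y(t_1)$ alternates in sign at $\theta_0<\dots<\theta_n$. Join each $(t_1,\theta_j)$ to a point $(t_0,\theta_j')$ by a path in its component. Consecutive paths carry opposite signs, so they cannot cross. Hence $\theta_0'<\dots<\theta_n'$, and $y(t_0)$ has the same signs at these points. This proves the inequality.

Under the additional hypotheses, take $n=z(y(t_1))$. The first sign is that of $y(t_1,0)$, since otherwise we could prepend the point $0$ and contradict maximality. It is therefore opposite to the sign of $y(t_0,0)$. So $y(t_0)$ alternates at $0,\theta_0',\dots,\theta_n'$. ∎

## 3. Limit sets

We use the Lyapunov function of Zelenyak and Matano [Z, M2], with the weight $\sin\theta$ as in [L]. We start the characteristics at the equator, so they never have to reach a pole.

**Lemma 3.** *The $\alpha$- and $\omega$-limit sets of an entire solution in $\mathcal A$ are nonempty connected sets of equilibria. They are disjoint unless the solution is constant in time.*

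*Proof.* Within this proof, cut off $h$ so that it has compact support in $(u,p)$ and is unchanged at the values taken on $\mathcal A$. Put $H=h+p\cot\theta$. The ODE $U''=-H(\theta,U,U')$ is globally Lipschitz in $(U,U')$ on compact subintervals of $(0,\pi)$, so its solutions exist on $(0,\pi)$. Define

$$
M(\theta,u,p)=\sin\theta\;\exp\int_{\pi/2}^\theta h_p\big(s,U(s),U'(s)\big)\,ds,
$$

where $U$ is the solution with $U(\theta)=u$ and $U'(\theta)=p$. Then $M$ is $C^1$ for $0<\theta<\pi$, and $0<M\le C\sin\theta$. Its logarithmic derivative along the ODE is $\cot\theta+h_p=H_p$. In other words,

$$M_\theta+pM_u=(MH)_p.$$

Set

$$
F(\theta,u,p)=\int_0^p(p-s)M(\theta,u,s)\,ds-\int_0^u(Mh)(\theta,s,0)\,ds .
$$

Then $F_{pp}=M$, and

$$
F_u-F_{p\theta}-pF_{pu}=-\int_0^p(M_\theta+sM_u)(\theta,u,s)\,ds-(MH)(\theta,u,0)=-MH.
$$

Along a solution in $\mathcal A$ it follows that

$$F_u[u]-\partial_\theta\big(F_p[u]\big)=-M[u]\,(H[u]+u_{\theta\theta})=-M[u]\,u_t/a[u].$$

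Both $F$ and $F_p$ are $O(\sin\theta)$ for bounded $(u,p)$. Thus $V(u)=\int_0^\pi F[u]\,d\theta$ is continuous on $\mathcal A$. Multiply the last identity by $u_t$, integrate by parts over $[t_0,t_1]\times[\sigma,\pi-\sigma]$, and let $\sigma\to0$. The boundary terms $F_pu_t$ tend to zero, and we get

$$
V(u(t_1))-V(u(t_0))=-\int_{t_0}^{t_1}\!\!\int_0^\pi\frac{M[u]}{a[u]}\,u_t^2\,d\theta\,dt .
$$

By compactness, each limit set is nonempty, connected and invariant. The function $V$ is constant on it, so it consists of equilibria. For a nonconstant solution the two constants differ. ∎

## 4. Comparison with an equilibrium

Fix an equilibrium $e$. The linearization of (1) at $e$ is

$$Ly=a[e]\big(\Delta y+h_p[e]\,y'+h_u[e]\,y\big).$$

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2$ with the measure

$$a[e]^{-1}\exp\Big(\int_0^\theta h_p[e]\Big)\sin\theta\,d\theta,$$

which is comparable to area on the sphere. In this space $L$ is self-adjoint with domain the axisymmetric functions in $H^2$. It is bounded above and has compact resolvent. Fix $\kappa$ with $A=\kappa-L\ge1$. Then $\langle Ay,y\rangle^{1/2}$ and $\|Ay\|$ are equivalent to the $H^1$ and $H^2$ norms.

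By (3), its analogue at $\pi$, and Cauchy–Schwarz,

$$\max|y'|^2\le\int_0^\pi|\Delta y|^2\sin\theta\,d\theta.$$

So for axisymmetric functions, $H^2$ embeds continuously in $C^1[0,\pi]$.

By Lemma 1 the eigenfunctions of $L$ are nondegenerate. None vanishes at $0$, so the eigenvalues $\lambda_0>\lambda_1>\cdots$ are simple. The eigenfunctions $\phi_j$ satisfy

$$z(\phi_j)=j \tag{4}$$

by the usual two arguments. Sturm comparison puts a zero of $\phi_{j+1}$ inside each nodal interval of $\phi_j$; the Wronskian terms at the poles vanish because of the factor $\sin\theta$. This gives $z(\phi_j)\ge j$. The min–max principle, applied to the restrictions of $\phi_j$ to its nodal intervals, gives $z(\phi_j)\le j$.

**Lemma 4.**

* *(a) If $u$ is a solution with $u(t_0)\ne e$ for some $t_0>0$, then $u(t)\ne e$ for all $t\ge t_0$.*
* *(b) If $e$ is hyperbolic, it is an isolated equilibrium.*
* *(c) Let $e$ be hyperbolic and let $u$ be a nonconstant entire solution in $\mathcal A$. If $u(t)\to e$ as $t\to-\infty$, then $z(u(t)-e)<i(e)$ for all $t$. If $u(t)\to e$ as $t\to+\infty$, then $z(u(t)-e)\ge i(e)$ for all $t$.*

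On an interval, the inequalities in (c) go back to [BF1, H, A1]. We prove them by the Dirichlet quotient method [FS, G].

*Proof.* Let $y=u-e$. By (2), $y_t=Ly+r$, where

$$
r=(a[u]-a[e])\big(\Delta y+h[u]-h[e]\big)+a[e]\big(h[u]-h[e]-h_u[e]y-h_p[e]y_\theta\big).
$$

Hence $|r|\le C\|y\|_{C^2}(|y|+|y_\theta|)$, and so

$$
\|r\|^2\le\eta^2\langle Ay,y\rangle,\qquad\eta(t)=C\|y(t)\|_{C^2}. \tag{5}
$$

The constants depend only on $e$ and a $C^1$ bound for $u$.

While $y\neq0$, put

$$\hat y=y/\|y\|,\qquad\Lambda=\langle A\hat y,\hat y\rangle\ge1,\qquad D=\|(A-\Lambda)\hat y\|.$$

Since $(A-\Lambda)\hat y$ is orthogonal to $\hat y$,

$$
\Lambda'=\frac{2\langle(A-\Lambda)\hat y,\,y_t\rangle}{\|y\|}\le-2D^2+2D\eta\sqrt\Lambda\le-D^2+\eta^2\Lambda. \tag{6}
$$

(a) Suppose $t_1>t_0$ is the first time at which $y$ vanishes identically. By (6), $\Lambda$ is bounded on $[t_0,t_1)$. Then $(\log\|y\|)'\ge\kappa-\Lambda-\eta\sqrt\Lambda$ is bounded below there, a contradiction.

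(b) By hyperbolicity, $\|Ly\|$ is equivalent to the $H^2$ norm. So (5) gives

$$\|r\|\le\tfrac12\|Ly\|\quad\text{whenever }\|y\|_{C^2}\text{ is small}. \tag{7}$$

If $u$ is an equilibrium near $e$, then $Ly+r=0$, and (7) forces $y=0$.

(c) By (a) and forward uniqueness, $y(t)\ne0$ for all $t$. We work on a half-line on which (7) holds and at whose infinite end $y\to0$. There $Q=\langle Ly,y\rangle=(\kappa-\Lambda)\|y\|^2$ tends to $0$ and satisfies

$$
Q'=2\langle Ly,Ly+r\rangle\ge\|Ly\|^2\ge c_0|Q|,\qquad c_0>0.
$$

We first show that $\Lambda$ is bounded on this half-line.

* In the backward case $Q\ge0$, so $\Lambda\le\kappa$.
* In the forward case $Q\le0$, so $\Lambda\ge\kappa$, and $|Q|$ decays exponentially. So does $\|y\|$, because
$$\|y(t)\|^2\le2\int_t^\infty\|y\|\,\|y_t\|\le C\int_t^\infty\|Ly\|^2\le C|Q(t)|.$$
Interpolation with the $C^{2+\beta}$ bound in (S2) shows that $\eta$ decays exponentially. Now (6) bounds $\Lambda$.

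In both cases $\eta^2\Lambda\to0$. Since $\Lambda$ is bounded, (6) shows that $D$ cannot stay bounded away from $0$. Choose times $t_n$, tending to the infinite end, with $D(t_n)\to0$ and $\Lambda(t_n)\to\Lambda_*$.

The functions $\hat y(t_n)$ are bounded in $H^2$, so a subsequence converges in $L^2$. Since $D(t_n)\to0$, the functions $A\hat y(t_n)$ converge too. Thus the convergence holds in $H^2$, hence in $C^1[0,\pi]$, and the limit is an eigenfunction of $L$ with eigenvalue $\lambda_j=\kappa-\Lambda_*$. By (4) and nondegeneracy, $z(y(t_n))=j$ for large $n$.

In the backward case $\lambda_j\ge0$, so $j<i(e)$ by hyperbolicity. In the forward case $\lambda_j\le0$, so $j\ge i(e)$. Lemma 2 extends these bounds from the times $t_n$ to all $t$. ∎

## 5. Proof of Theorem B

**(i) ⇒ (ii).** Let $u$ be an orbit from $v$ to $w$, and let $e$ be an equilibrium with $e(0)$ strictly between $v(0)$ and $w(0)$. The functions $v-e$ and $w-e$ are nondegenerate and have opposite signs at $0$. Lemma 2, applied to $u-e$ with $t_0\ll0\ll t_1$, gives $z(v-e)>z(w-e)$.

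**(ii) ⇒ (iii)** is immediate.

**(iii) ⇒ (i).** Put $\psi=w-v$ and $k=z(\psi)$. By Lemma 1, after possibly exchanging $v$ and $w$, we have $\psi(0)>0$, and $\psi$ has exactly $k$ zeros $\theta_1,\dots,\theta_k$, all interior and simple.

We construct long orbit segments that cross both $v$ and $w$ exactly $k$ times. The initial data will allow at most $k$ crossings, and a terminal condition will force at least $k$.

### Step 1. Initial data

Let $\mathcal P_k$ be the $(k+1)$-dimensional space of real polynomials of degree at most $k$. Write

$$
\psi(\theta)=\rho(\theta)\,P_*(\cos\theta),\qquad P_*(x)=\prod_{j=1}^k(x-\cos\theta_j).
$$

Then $\rho>0$ on $[0,\pi]$. Also $\rho\in X$. Indeed, near the poles it is $\psi$ times a smooth function, and in $(0,\pi)$ it is $C^3$ because equilibria are $C^4$ there.

For $P\in\mathcal P_k$, let $u^P$ be the solution of (1) with initial value $v+\rho\,P(\cos\theta)$. At time $0$,

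$$
u^P-v=\rho\,P(\cos\theta),\qquad w-u^P=\rho\,(P_*-P)(\cos\theta). \tag{8}
$$

Both functions have at most $k$ sign changes.

### Step 2. Terminal condition

*There is a continuous linear map $\ell:C[0,\pi]\to\mathbb R^k$ with $\ell(\psi)=0$ such that*

$$
\ell(y)=0,\quad y\not\equiv0\quad\Longrightarrow\quad z(y)\ge k. \tag{9}
$$

For $k=0$ there is nothing to prove. For $k\ge1$ and a continuous weight $m>0$, put

$$\ell_m(y)=\Big(\int_0^\pi\theta^j\,y\,m\,d\theta\Big)_{0\le j<k}.$$

Every $\ell_m$ satisfies (9), by the standard argument for orthogonal polynomials. If $0\le z(y)<k$, there is a nonzero polynomial $R(\theta)$ of degree $z(y)$ with $Ry\ge0$. Then $\int Rym>0$, so $\ell_m(y)\neq0$.

It remains to choose $m$. The set $\{\ell_m(\psi):m>0\}\subset\mathbb R^k$ is convex. If it missed $0$, a separating hyperplane would give a nonzero polynomial $R$ of degree less than $k$ with $\int R\psi m\ge0$ for all $m>0$. Then $R\psi\ge0$, so $R$ would vanish at all $k$ sign changes of $\psi$. This is impossible. Hence $\ell=\ell_m$ works for some $m$.

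### Step 3. A finite-dimensional equation

For $T\ge0$, define $G_T:\mathcal P_k\to\mathbb R\times\mathbb R^k$ by

$$
G_T(P)=\Big(u^P(T,0)-\frac{v(0)+w(0)}2,\ \ \ell\big(u^P(2T)-v\big)\Big).
$$

This is continuous in $(T,P)$.

**Claim.** *If $G_T(P)=0$, then $\max_{[-1,1]}|P|<2^k$, and for $0\le t\le2T$,*

$$
z(u^P(t)-v)=z(w-u^P(t))=k,\qquad v(0)\le u^P(t,0)\le w(0). \tag{10}
$$

*Proof.* Both $u^P-v$ and $w-u^P$ are positive at the point $(T,0)$. So neither vanishes identically at time $2T$; for $T>0$ this is Lemma 4(a). At time $2T$ both lie in $\ker\ell$, because their sum is $\psi$.

By (9), their zero numbers are at least $k$ at time $2T$. By (8), they are at most $k$ at time $0$. By Lemma 2 they equal $k$ throughout. The strict part of Lemma 2 then shows that neither function is ever negative at $\theta=0$. This proves (10).

Now take $t=0$ in (10). Each of the polynomials $P$ and $P_*-P$ is nonzero, has $k$ roots in $(-1,1)$, and is nonnegative at $x=1$. So both have degree exactly $k$ and positive leading coefficient. These two coefficients add up to $1$. Therefore

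$$P(x)=\tau\prod_{j=1}^k(x-x_j),\qquad0<\tau<1,\quad|x_j|<1,$$

which gives the bound. ∎

Thus, for every $T\ge0$, all zeros of $G_T$ lie in the same open ball

$$B=\{P\in\mathcal P_k:\max\nolimits_{[-1,1]}|P|<2^k\}.$$

The map $G_0$ is affine and vanishes at $P_*/2$. Its zero set is bounded, so it is injective, and hence bijective. By homotopy invariance of the Brouwer degree,

$$\deg(G_T,B,0)=\deg(G_0,B,0)=\pm1 .$$

So $G_T$ has a zero in $B$ for every $T\ge0$.

### Step 4. Passage to the limit

For each $n\in\mathbb N$, choose a zero $P_n$ of $G_n$ and put $u_n(t)=u^{P_n}(t+n)$. Then $u_n$ satisfies the relations (10) for $|t|\le n$.

The initial values $u_n(-n)$ are bounded in $X$. By (S1), $\operatorname{dist}(u_n(t),\mathcal A)\to0$ for each fixed $t$. Choose a diagonal subsequence that converges at every negative integer time. By continuity of the semiflow, it converges at every time to an entire solution $u$ in $\mathcal A$, and

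$$u(0,0)=\tfrac12\big(v(0)+w(0)\big). \tag{11}$$

Let $e$ belong to the $\alpha$- or $\omega$-limit set of $u$. By Lemma 3 it is an equilibrium. It is also a $C^1$ limit of functions $u_n(t)$ with $|t|\le n$. If $e\notin\{v,w\}$, then $e-v$ and $w-e$ are nondegenerate by Lemma 1, and (10) gives

$$z(e-v)=z(w-e)=k,\qquad v(0)<e(0)<w(0).$$

This contradicts (iii).

So each limit set, being connected, is $\{v\}$ or $\{w\}$. By (11), $u$ is neither of these equilibria, so it is not constant. By Lemma 3 its two limit sets differ. Hence $v\rightsquigarrow w$ or $w\rightsquigarrow v$. ∎

## 6. Proof of Theorem A

**Part 1.** The equilibria form a closed subset of the compact set $\mathcal A$. They are isolated by Lemma 4(b), so there are finitely many. By Lemma 3, every nonconstant entire solution in $\mathcal A$ therefore converges to two different equilibria as $t\to\pm\infty$. Conversely, equilibria and heteroclinic orbits are bounded entire solutions, so they lie in $\mathcal A$.

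**Part 2.** Let $u$ be an orbit from $u_-$ to $u_+$. By Theorem B, $u_-$ and $u_+$ are adjacent. Put $k=z(u_+-u_-)$. Since $u_+-u_-$ is nondegenerate,

$$z(u(t)-u_-)=k\ \text{ for }t\gg0,\qquad z(u(t)-u_+)=k\ \text{ for }t\ll0 .$$

Lemma 4(c) now gives

$$i(u_+)\le k<i(u_-). \tag{12}$$

Conversely, let $u_-,u_+$ be adjacent with $i(u_-)>i(u_+)$. By Theorem B they are connected in one of the two directions. An orbit from $u_+$ to $u_-$ would give $i(u_-)<i(u_+)$, by (12) with the roles exchanged. Hence $u_-\rightsquigarrow u_+$. ∎

## References

[A1] S. Angenent, The Morse–Smale property for a semilinear parabolic equation, *J. Differential Equations* 62 (1986).

[A2] S. Angenent, The zero set of a solution of a parabolic equation, *J. Reine Angew. Math.* 390 (1988).

[BF1] P. Brunovský, B. Fiedler, Numbers of zeros on invariant manifolds in reaction-diffusion equations, *Nonlinear Anal.* 10 (1986).

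[BF2] P. Brunovský, B. Fiedler, Connecting orbits in scalar reaction diffusion equations, *Dynamics Reported* 1 (1988); Part II, *J. Differential Equations* 81 (1989).

[BNS] H. Berestycki, B. Nicolaenko, B. Scheurer, Traveling wave solutions to combustion models and their singular limits, *SIAM J. Math. Anal.* 16 (1985).

[BV] A. Babin, M. Vishik, *Attractors of Evolution Equations*, North-Holland, 1992.

[CP] X.-Y. Chen, P. Poláčik, Asymptotic periodicity of positive solutions of reaction diffusion equations on a ball, *J. Reine Angew. Math.* 472 (1996).

[DH] E. N. Dancer, P. Hess, Stability of fixed points for order-preserving discrete-time dynamical systems, *J. Reine Angew. Math.* 419 (1991).

[FR1] B. Fiedler, C. Rocha, Heteroclinic orbits of semilinear parabolic equations, *J. Differential Equations* 125 (1996).

[FR2] B. Fiedler, C. Rocha, Sturm 3-ball global attractors 2: Design of Thom–Smale complexes, arXiv:1704.00344.

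[FS] C. Foias, J.-C. Saut, Asymptotic behavior, as $t\to+\infty$, of solutions of Navier–Stokes equations and nonlinear spectral manifolds, *Indiana Univ. Math. J.* 33 (1984).

[G] J.-M. Ghidaglia, Some backward uniqueness results, *Nonlinear Anal.* 10 (1986).

[H] D. Henry, Some infinite-dimensional Morse–Smale systems defined by parabolic partial differential equations, *J. Differential Equations* 59 (1985).

[L] P. Lappicy, Sturm attractors for quasilinear parabolic equations with singular coefficients, arXiv:1806.04019.

[L1] P. Lappicy, Sturm attractors for quasilinear parabolic equations, arXiv:1805.00589.

[L2] P. Lappicy, Sturm attractors for fully nonlinear parabolic equations, arXiv:2105.08241.

[LSU] O. Ladyzhenskaya, V. Solonnikov, N. Ural'tseva, *Linear and Quasi-linear Equations of Parabolic Type*, AMS, 1968.

[Lu] A. Lunardi, *Analytic Semigroups and Optimal Regularity in Parabolic Problems*, Birkhäuser, 1995.

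[M1] H. Matano, Nonincrease of the lap-number of a solution for a one-dimensional semilinear parabolic equation, *J. Fac. Sci. Univ. Tokyo Sect. IA* 29 (1982).

[M2] H. Matano, Asymptotic behavior of solutions of semilinear heat equations on $S^1$, in *Nonlinear Diffusion Equations and Their Equilibrium States II*, Springer, 1988.

[W] M. Wolfrum, A sequence of order relations: encoding heteroclinic connections in scalar parabolic PDE, *J. Differential Equations* 183 (2002); Geometry of heteroclinic cascades in scalar parabolic differential equations, *J. Dynam. Differential Equations* 14 (2002).

[Z] T. Zelenyak, Stabilization of solutions of boundary value problems for a second order parabolic equation with one space variable, *Differential Equations* 4 (1968).
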